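\documentclass{article}

\usepackage{amsmath,amssymb}

\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\it Proof}\,:]}{\hfill{$q.e.d$}\endtrivlist}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Critical rotation and stability of liquid drops\\ of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rotating drop is a closed embedded surface of Euclidean space whose mean curvature satisfies $2H=ar^2+b$, where $r$ is the distance to an axis and $a>0$ is proportional to the square of the angular velocity. We prove two limits on the rotation of a drop of given volume, with no assumption on its shape or topology. Above an explicit angular velocity there is no equilibrium, and above an explicit angular momentum there is no stable equilibrium. The second limit comes from an inequality between the Willmore energy and the Morse index. It shows that a stable drop has Willmore energy less than $10\pi$ and genus at most five. We also prove that all the rings of Plateau are unstable, as are all non-axisymmetric drops with a rotational symmetry of order at least three. A stable drop that rotates slowly is a convex surface of revolution.
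\end{abstract}

\section{Introduction}

Consider a weightless mass of incompressible liquid, held together by surface tension, that turns as a rigid body about the $x_3$-axis with angular velocity $\omega\neq0$. Let $\rho$ be its density and $\tau$ its surface tension. The liquid fills a bounded domain $W\subset\R^3$ of volume $V$, whose boundary $M$ has area $A$. Put $r^2=x_1^2+x_2^2$ and $I=\int_Wr^2$. The kinetic energy is $\frac12\rho\omega^2I$, the surface energy is $\tau A$ and the angular momentum is $\ell=\rho\omega I$. The liquid is in equilibrium when the mean curvature of $M$ satisfies the Young-Laplace equation
\begin{equation}\label{laplace}
2H=ar^2+b,\hspace*{1cm}a=\frac{\rho\omega^2}{2\tau},\quad b\in\R.
\end{equation}

Since the experiments of Plateau \cite{pl}, two questions have guided the subject: for which rotations is there an equilibrium, and which equilibria are stable? The answers have been sought along particular families of solutions. The axisymmetric drops of genus zero and their stability were studied by Chandrasekhar \cite{ch}, by Ross and Brulois \cite{rb} and, for slow rotation, by An, Ma and Wang \cite{amw}. The existence of rings was proved by Gulliver \cite{gu}; see also \cite{hm}. Brown and Scriven \cite{bs} computed the lobed families that branch from the axisymmetric one, and the stability of rings is examined numerically in \cite{ncm}. In the picture that results, each family has a largest angular velocity, the only stable shapes are spheroidal or two-lobed, and none of them carries a large angular momentum.

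These families are far from exhausting the solutions of (\ref{laplace}), as the gluing construction of Kapouleas \cite{ka} shows, and little is known about a general drop. Wente \cite{we} proved that it has a horizontal plane of symmetry. L\'opez \cite{lo} derived integral formulae and height estimates for (\ref{laplace}), and proved axial symmetry when $a<0$. Baldi, La Manna and La Scala \cite{bll} obtained axial symmetry for convex drops under a smallness condition on the rotation.

In this paper we prove results that hold for all drops. Stability is understood at fixed angular momentum, which is a weaker requirement than stability at fixed angular velocity (Definition \ref{d-stable}).
\begin{enumerate}
\item \emph{There is a critical angular velocity.} Every drop, stable or not, satisfies
$$\rho\omega^2V\leq96\pi\tau$$
(Theorem \ref{t-speed}). This is a capillary counterpart of the bound $\omega^2\leq2\pi G\rho$ of Poincar\'e \cite{po} for self-gravitating masses.
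\item \emph{There is a critical angular momentum.} Every stable drop satisfies
$$|\ell|<9\sqrt{\tau\rho}\;V^{7/6}.$$
Moreover, it is mean convex, its kinetic energy is less than one quarter of its surface energy, its genus is at most five and $\int_MH^2<10\pi$ (Theorem \ref{t-stable}). In particular, it cannot be close to a cluster of three or more balls.
\item \emph{Rings and symmetric drops with three or more lobes are unstable.} A stable drop that is invariant under a rotation of order $m\geq3$ about the axis is a convex surface of revolution (Corollary \ref{c-sym}).
\item \emph{A stable drop that rotates slowly is a convex surface of revolution} (Theorem \ref{t-slow}). This extends to slow rotation the embedded case of the theorem of Barbosa and do Carmo \cite{bc}.
\end{enumerate}
To our knowledge these statements are new, the third being known from numerical work on particular families. The constants are not optimal. We do not prove that a stable drop has genus zero, although we expect this to be true.

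The main tool for the second statement is the inequality
$$\int_MH^2+aV\leq2\pi(k+1)$$
for a drop of Morse index $k$ (Theorem \ref{t-index}). It does not involve the genus, and it is an equality for a sphere at rest. The use of conformal maps as test functions goes back to Hersch \cite{he}, and proper holomorphic maps to the disc were used for this purpose in \cite{fs,nu}. There the conformal group is used to satisfy one orthogonality condition. A rotating drop imposes four. We satisfy them by applying the Borsuk-Ulam theorem to the extremal functions of Pick-Nevanlinna interpolation, a device taken from the work of Fisher and Micchelli \cite{fm} on $n$-widths. The use of linear deformations as test variations comes from the virial method of \cite{ch}.

Section \ref{s-pre} recalls the second variation and the notion of stability. In Section \ref{s-int} we derive integral formulae and bound the angular velocity. Section \ref{s-sym} treats symmetric configurations and Section \ref{s-index} contains the index inequality. The results on stability are proved in Section \ref{s-stable}.

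\section{Preliminaries}\label{s-pre}

\begin{definition}
A rotating drop is a connected closed surface $M$, smoothly embedded in $\R^3$, that satisfies (\ref{laplace}) with $a>0$. The sign of $H$ is chosen so that round spheres have $H>0$.
\end{definition}

Let $N$ be the outward unit normal, $\sigma$ the second fundamental form and $g$ the genus of $M$. Thus $\Delta x=-2HN$. We denote by $E_1,E_2,E_3$ the canonical basis, and we write $x'=(x_1,x_2,0)$ and $N'=(N_1,N_2,0)$. The components of $N$ in cylindrical coordinates are $N_r,N_\theta,N_3$. We omit the elements of area and volume from the integrals. A dilation by a factor $t$ changes $a$ into $a/t^3$, so the product $aV$ is invariant.

The Jacobi operator and its quadratic form are
$$L=\Delta+q,\qquad q=|\sigma|^2+2a\langle x',N\rangle,\qquad Q(u)=\int_M|\nabla u|^2-qu^2;$$
see \cite{lo}, where the opposite normal is used. The \emph{Morse index} $k$ of $M$ is the number of negative eigenvalues of $-L$, counted with multiplicity. Let $h=\langle x,N\rangle$ and $\psi=x_1N_2-x_2N_1$. From $\Delta N+|\sigma|^2N=2\nabla H$ and $\nabla H=a(x'-\langle x',N\rangle N)$ we obtain
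\begin{equation}\label{jacobi}
LN_3=0,\qquad L\psi=0,\qquad LN_i=2ax_i\quad(i=1,2),\qquad Lh=3ar^2+b.
\end{equation}
The Gauss-Bonnet and divergence theorems give
\begin{equation}\label{intq}
\int_Mq=4\int_MH^2+8\pi(g-1)+4aV.
\end{equation}

Wente's theorem \cite{we} states that a rotating drop has a horizontal plane of symmetry, and that each vertical line that meets the liquid does so in a segment centred on this plane. We take the plane to be $x_3=0$. Then $N_3\geq0$ on $M^+=M\cap\{x_3\geq0\}$, and $N_3>0$ in the interior of $M^+$ by (\ref{jacobi}) and the strong maximum principle. Therefore
$$W=\{x:\ x'\in\Omega,\ |x_3|<f(x')\},$$
where $\Omega$ is a planar domain bounded by $g+1$ smooth curves, and $f$ is smooth and positive in $\Omega$ and tends to zero on $\partial\Omega$. The surface meets the plane $x_3=0$ orthogonally.

We call a function on $M$ even or odd according to its parity in $x_3$. Since $N_3$ is a first Dirichlet eigenfunction of $L$ on $M^+$, with eigenvalue zero,
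\begin{equation}\label{odd}
Q(u)\geq0\hspace*{1cm}\mbox{for every odd function $u$.}
\end{equation}

The centre of mass of a drop lies on the axis, by (\ref{virial}) below. Moving it away always lowers the energy, because $Q(N_1)=-2aV$. One therefore considers variations that keep the volume fixed and the centre of mass on the axis. Their normal components satisfy
\begin{equation}\label{constraints}
\int_Mu=\int_Mx_1u=\int_Mx_2u=0.
\end{equation}
If $\omega$ is prescribed, the energy is $\tau A-\frac12\rho\omega^2I$ and its second variation is $\tau Q(u)$. If $\ell$ is prescribed, as it is for an isolated drop, the energy is $\tau A+\ell^2/(2\rho I)$ and its second variation is $\tau$ times the left side of (\ref{second}) below.

\begin{definition}\label{d-stable}
A rotating drop is stable if
\begin{equation}\label{second}
Q(u)+\frac{2a}{I}\bigg(\int_Mr^2u\bigg)^2\geq0
\end{equation}
for every $u$ that satisfies (\ref{constraints}). It is stable at fixed angular velocity if $Q(u)\geq0$ for every such $u$.
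\end{definition}

The second property implies the first. For a stable drop, $Q$ is non-negative on a subspace of codimension at most four, so $k\leq4$. For a drop that is stable at fixed angular velocity, $k\leq3$.

\section{Integral formulae and a bound for the angular velocity}\label{s-int}

Let $X$ be a vector field that is smooth on $\overline W$, and put $\dv_MX=\dv X-\langle D_NX,N\rangle$. The divergence theorem, applied on $M$ and then in $W$, gives
\begin{equation}\label{first}
\int_M\dv_MX=\int_M2H\langle X,N\rangle=\int_W\dv\big((ar^2+b)X\big).
\end{equation}
The choices $X=E_i$, $X=x$ and $X=x_3E_3$ yield
\begin{equation}\label{virial}
\int_Wx_1=\int_Wx_2=0,\qquad 2A=5aI+3bV,\qquad \int_M|N'|^2=aI+bV.
\end{equation}

To bound $aV$ we look for a field $X$ for which only the projected area of $M$ remains on the left side of (\ref{first}). By Wente's theorem, the projection covers each point of the plane at most twice.

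\begin{theorem}\label{t-speed}
Every rotating drop satisfies $aV\leq48\pi$, that is, $\rho\omega^2V\leq96\pi\tau$.
\end{theorem}

\begin{proof}
After a dilation we assume $a=1$. Set
$$c=\max\{|b|,9\},\qquad\kappa=c-b\in[0,2c],\qquad D=c+r^2,$$
$$\varphi=\frac1D,\qquad\eta=\frac{\kappa}{D^2},\qquad\chi=\varphi+\eta.$$
The functions $\varphi,\eta,\chi$ are non-increasing in $r$. For $X=\varphi\,x'-\chi\,x_3E_3$ we compute
$$\dv_MX=(2\varphi+r\varphi')N_3^2+r\varphi'N_\theta^2-\eta|N'|^2+\chi'x_3N_3N_r,$$
$$\dv\big((r^2+b)X\big)=(r^2+b)(\varphi+r\varphi'-\eta)+2r^2\varphi=\frac{b^2+2cr^2+r^4}{D^2}.$$
We have $r\varphi'N_\theta^2\leq0$. Since $x_3N_3\geq0$, we also have
$$\int_M\chi'x_3N_3N_r\leq\int_M|\chi'|\,x_3N_3=\int_W|\chi'|.$$
Hence (\ref{first}) gives
\begin{equation}\label{sp1}
\int_W\bigg(\frac{b^2+2cr^2+r^4}{D^2}-|\chi'|\bigg)\leq\int_M\big((2\varphi+r\varphi')N_3^2-\eta|N'|^2\big).
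\end{equation}
Next we apply the divergence theorem to the bounded field $\eta\,x'/r$, removing a thin cylinder about the axis and letting its radius tend to zero. As $N_r\leq\frac12(1+|N'|^2)=|N'|^2+\frac12N_3^2$, we obtain
\begin{equation}\label{sp2}
\int_W\bigg(\frac{\eta}{r}-|\eta'|\bigg)=\int_M\eta N_r\leq\int_M\eta\bigg(|N'|^2+\frac12N_3^2\bigg).
\end{equation}
We add (\ref{sp1}) and (\ref{sp2}). Here
$$2\varphi+r\varphi'=\frac{2c}{D^2},\qquad|\varphi'|=\frac{2r}{D^2},\qquad|\eta'|=\frac{4\kappa r}{D^3}\leq\frac{4\kappa r}{cD^2}.$$
Using $N_3^2\leq|N_3|$ and the fact that $M$ consists of two graphs, we find
\begin{equation}\label{sp3}
\int_W\frac{P(r)}{D^2}\leq\bigg(2c+\frac\kappa2\bigg)\int_M\frac{|N_3|}{D^2}\leq(4c+\kappa)\int_{\R^2}\frac{dx'}{D^2}=\pi\bigg(4+\frac\kappa c\bigg)\leq6\pi,
\end{equation}
where
$$P(r)=b^2+2cr^2+r^4-\bigg(2+\frac{8\kappa}{c}\bigg)r+\frac\kappa r.$$
It remains to check that $P\geq D^2/8$.
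\begin{enumerate}
\item Suppose $|b|\geq9$. Then $c=|b|$ and $P\geq D^2-18r$. Since $18r\leq9+9r^2\leq D^2/2$, we have $P\geq D^2/2$.
\item Suppose $|b|<9$. Then $c=9$ and $\kappa=9-b$. Using $1/r\geq2-r$,
\begin{align*}
P-\frac{D^2}8&\geq b^2+2\kappa-\frac{81}8+15r^2-2(1+\kappa)r\\
&\geq b^2+2\kappa-\frac{81}8-\frac{(1+\kappa)^2}{15}=\frac{14}{15}b^2-\frac23b+\frac{29}{24}>0.
\end{align*}
\end{enumerate}
Thus (\ref{sp3}) gives $V/8\leq6\pi$.
\end{proof}

\begin{remark}
The axisymmetric drop of genus zero with $b=0$ has $N_r=v=ar^3/4$. Its volume is $2\pi\int r^2v(1-v^2)^{-1/2}\,dr=8\pi/(3a)$. Hence the supremum of $aV$ over all rotating drops lies between $8\pi/3$ and $48\pi$.
\end{remark}

\section{Estimates of symmetric configurations}\label{s-sym}

Suppose that $M$ is axisymmetric. Then $\Omega$ is a disc or an annulus, and in the second case we call $M$ a \emph{ring}. The function $v(r)=N_r=-f'/\sqrt{1+f'^2}$ satisfies $(rv)'=r(ar^2+b)$, so
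\begin{equation}\label{v}
v(r)=\frac{a}{4}r^3+\frac b2r-\frac dr
\end{equation}
for some constant $d$. The principal curvatures are $v/r$ and $v'$. If $\Omega$ is a disc, then $d=0$. If moreover $b>0$, then $M$ is strictly convex. These are the surfaces of type I in \cite{lo}.

\begin{theorem}\label{t-ring}
Every ring satisfies $aI>bV$. Equivalently, its kinetic energy is greater than one quarter of its surface energy.
\end{theorem}

\begin{proof}
The equivalence follows from $2A=5aI+3bV$, since the kinetic energy is $\tau aI$. We may assume $b>0$. Let $\Omega=\{r_0<r<r_1\}$, so that $v(r_0)=-1$ and $v(r_1)=1$. The first equality forces $d>0$, and then
$$v'=\frac{3a}4r^2+\frac b2+\frac d{r^2}>0.$$
For $0<s<1$, let $r_-(s)<r_+(s)$ be the radii at which $v=-s$ and $v=s$. Since $f(r_0)=f(r_1)$,
$$0=\int_{r_0}^{r_1}\frac{v\,dr}{\sqrt{1-v^2}}=\int_0^1\frac{s}{\sqrt{1-s^2}}\bigg(\frac1{v'(r_+)}-\frac1{v'(r_-)}\bigg)ds.$$
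So there is a value of $s$ for which $v'(r_+)=v'(r_-)$, that is, $4d=3a(r_+r_-)^2$. For this value, the equation $v(r_+)+v(r_-)=0$ becomes $2b=2ar_+r_--a(r_+-r_-)^2$. Therefore
\begin{equation}\label{ring1}
b<a\sqrt{\frac{4d}{3a}}.
\end{equation}

We now compute $\int_MN_r^2/r^2$ in two ways. The field $X=x'/r^2$ is smooth on $\overline W$ and has zero divergence, and $\dv_MX=N_r^2/r^2$ because $N_\theta=0$. By (\ref{first}) the integral equals $2aV$. On the other hand, the divergence theorem and (\ref{v}) give
$$\int_M\frac{v}{r^2}N_r=\int_W\frac1r\bigg(\frac vr\bigg)'=\frac{aV}2+2d\int_W\frac1{r^4}.$$
By Jensen's inequality, $3aV=4d\int_Wr^{-4}\geq4dV^3/I^2$. Together with (\ref{ring1}), this proves $b<aI/V$.
\end{proof}

For a discrete symmetry we count the nodal domains of $\psi$.

\begin{theorem}\label{t-lobes}
Let $M$ be a rotating drop that is invariant under the rotation by $2\pi/m$ about the axis, $m\geq2$. If $M$ is not axisymmetric, then $k\geq2m-1$.
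\end{theorem}

\begin{proof}
The function $\psi$ is even and not identically zero. We regard it as a function on $\Omega$, where $\psi=-N_3\,\partial f/\partial\theta$. By unique continuation, the set $\{\psi\neq0\}$ is dense. It does not contain the origin. Its components are the nodal domains.

There are at most $k+1$ nodal domains, by Courant's argument. Indeed, restrict $\psi$ to the part of $M$ that lies over one nodal domain and extend it by zero. The form $Q$ vanishes on the span of the functions so obtained. If there were $k+2$ domains, some non-zero combination of $k+1$ of these functions would be orthogonal to the eigenfunctions with negative eigenvalue. It would then solve $Lu=0$ and vanish on an open set, which is impossible.

It suffices now to find two orbits of $m$ nodal domains each. Call a nodal domain \emph{surrounding} if it contains a Jordan curve that encloses the origin. Suppose that a nodal domain is invariant under a non-trivial rotation of the group. Join one of its points to its image by a path in the domain, and concatenate the rotated copies of this path. The result is a closed curve with non-zero winding number about the origin, so the domain is surrounding. Hence every non-surrounding domain has an orbit of $m$ elements.

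Let $r_0$ and $r_1$ be the infimum and the supremum of $r$ on $\Omega$. Each component of $\Omega\cap\{r=t\}$ is a circle, or an arc at whose ends $f$ vanishes. On such a component $\psi$ either vanishes identically or takes both signs. As the nodal domains are finite in number, there are a positive one and a negative one on which $\sup r=r_1$. In the same way, there are a positive one and a negative one on which $\inf r=r_0$.

If no nodal domain is surrounding, a positive and a negative domain give the two orbits. Otherwise, observe that of two surrounding domains one lies inside a Jordan curve contained in the other, and the latter lies outside a Jordan curve contained in the former, both curves enclosing the origin. So the inner domain has $\sup r<r_1$ and the outer one has $\inf r>r_0$. It follows that there are non-surrounding domains $D_0$ and $D_1$ with $\inf_{D_0}r=r_0$ and $\sup_{D_1}r=r_1$. Let $\gamma$ be a Jordan curve that encloses the origin and lies in a surrounding domain. A non-surrounding domain does not meet $\gamma$, so $r$ cannot have both infimum $r_0$ and supremum $r_1$ on it. Thus $D_0$ and $D_1$ belong to different orbits.
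\end{proof}

\section{Rotating drops with given Morse index}\label{s-index}

\begin{theorem}\label{t-index}
A rotating drop of genus $g$ and Morse index $k$ satisfies
\begin{align}
\int_MH^2+aV&\leq2\pi(k+1),\label{ind1}\\
\int_MH^2+aV&\leq2\pi(2k+1-g).\label{ind2}
\end{align}
\end{theorem}

For a round sphere with $a=0$ we have $k=1$, and both inequalities are equalities. We always have $k\geq1$, because $\int_Mq=\int_M|\sigma|^2+4aV>0$.

We shall use two known results. The first is the solution of the Pick-Nevanlinna problem in a multiply connected domain; see \cite{ga}, \cite{fm} and \cite[Chapter 5]{fi}.

\begin{lemma}\label{l-pick}
Let $U\subset\mathbb C$ be a bounded domain whose boundary consists of $g+1$ disjoint analytic Jordan curves, and let $z_0,\dots,z_k$ be distinct points of $U$. Put
$$K=\{(B(z_0),\dots,B(z_k)):\ B\mbox{ holomorphic in }U,\ |B|\leq1\}\subset\mathbb C^{k+1}.$$
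Each $w\in\partial K$ is attained by exactly one such function $B_w$. This function extends holomorphically across $\partial U$, has modulus one on $\partial U$, and has at most $k+g$ zeros in $U$, counted with multiplicity.
\end{lemma}

The second is due to Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{knpp}.

\begin{lemma}\label{l-knpp}
For every smooth metric on the sphere $\mathbb S^2$, the eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ of the Laplacian satisfy $\lambda_k\cdot\mbox{\rm area}\leq8\pi k$.
\end{lemma}

The potential $q$ may change sign. Grigor'yan, Nadirashvili and Sire \cite{gns} showed that lower bounds for the index can be reduced to non-negative potentials. We obtain the form of this reduction that we need from an obstacle problem.

\begin{lemma}\label{l-sweep}
There are even functions $w$ and $p$ on $M$, with $w$ of class $C^1$ and $p$ bounded and non-negative, such that $\int_Mp=\int_Mq$ and
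$$Q(e^w\phi)\leq\int_M|\nabla\phi|^2-p\,\phi^2\hspace*{1cm}\mbox{for all }\phi\in H^1(M).$$
\end{lemma}

\begin{proof}
We minimize $\int_M\frac12|\nabla w|^2-qw$ among the functions $w\leq0$ in $H^1(M)$. Since $\int_Mq>0$, the functional is coercive on this convex set and has a unique minimizer $w$. By uniqueness $w$ is even. By the regularity theory of the obstacle problem \cite{ks}, $w$ is $C^1$ and has bounded Laplacian, and the function $p=q+\Delta w$ is non-negative and vanishes almost everywhere on $\{w<0\}$. Integration by parts gives
$$Q(e^w\phi)=\int_Me^{2w}\Big(|\nabla\phi|^2-\big(p+|\nabla w|^2\big)\phi^2\Big).$$
The inequality follows from $e^{2w}\leq1$ and $e^{2w}p=p$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t-index}}\,: The surface $M^+$ has genus zero and $g+1$ boundary curves. By Koebe's theorem, we may identify it conformally with the closure of a bounded plane domain $U$ whose boundary consists of $g+1$ circles.

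We begin with (\ref{ind1}). Let $\phi_1,\dots,\phi_k$ be a basis of eigenfunctions of $-L$ with negative eigenvalue. They are even, by (\ref{odd}). The set $K$ of Lemma \ref{l-pick} is compact, convex and symmetric about the origin, and the origin is an interior point. Hence $\partial K$ is homeomorphic to $\mathbb S^{2k+1}$ by an odd map. By uniqueness, $B_{-w}=-B_w$. By uniqueness and Montel's theorem, $B_w$ depends continuously on $w$ for uniform convergence on compact subsets of $U$. By dominated convergence, the map
$$\partial K\longrightarrow\mathbb C^k,\hspace*{1cm}w\longmapsto\bigg(\int_{M^+}\frac{2B_w}{1+|B_w|^2}\,\phi_j\bigg)_{1\leq j\leq k}$$
is continuous. It is also odd, so the Borsuk-Ulam theorem provides a zero $w$. With $B=B_w$, define on $M^+$
$$u_1+iu_2=\frac{2B}{1+|B|^2},\hspace*{1cm}u_3=\frac{1-|B|^2}{1+|B|^2}.$$
Note that $u_3=0$ on $\partial M^+$. We extend $u_1,u_2$ to even functions and $u_3$ to an odd function on $M$. These functions are Lipschitz, and $u_1^2+u_2^2+u_3^2=1$. The first two are orthogonal to $\phi_1,\dots,\phi_k$, so $Q(u_1)\geq0$ and $Q(u_2)\geq0$. Also $Q(u_3)\geq0$, by (\ref{odd}).

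The map $(u_1,u_2,u_3)$ is weakly conformal, and it maps $M^+$ to a hemisphere with degree equal to the number of zeros of $B$. Its Dirichlet integral over $M^+$ is twice the area covered, and so it is at most $4\pi(k+g)$. Therefore
$$0\leq\sum_{i=1}^3Q(u_i)\leq8\pi(k+g)-\int_Mq.$$
When we substitute (\ref{intq}), the genus cancels and we obtain (\ref{ind1}).

By (\ref{intq}), inequality (\ref{ind2}) is equivalent to $\int_Mq\leq16\pi k$. Suppose that it fails, and take $w,p$ as in Lemma \ref{l-sweep}. We regard $U$ as a subset of the round sphere and transport to it the measure $p\,dM$ of $M^+$. Extending by zero, we obtain a bounded density $\mu\geq0$ on $\mathbb S^2$ with $\int\mu>8\pi k$. Choose smooth positive densities $\mu_j$ that converge to $\mu$ in $L^2$. By Lemma \ref{l-knpp}, there is $\vartheta<1$ such that, for all large $j$,
$$\int_{\mathbb S^2}|\nabla\phi|^2\leq\vartheta\int_{\mathbb S^2}\mu_j\phi^2$$
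on a space $F_j$ of smooth functions of dimension $k+1$. The densities $\mu_j$ are bounded in $L^2$ and their masses are bounded away from zero. So the Sobolev and Poincar\'e inequalities give $\|\phi\|_{L^4}^2\leq C\int\mu_j\phi^2$ on $F_j$, with $C$ independent of $j$. Consequently, for large $j$ and $0\neq\phi\in F_j$,
$$\int_{\mathbb S^2}\mu\phi^2\geq\big(1-C\|\mu_j-\mu\|_{L^2}\big)\int_{\mathbb S^2}\mu_j\phi^2>\int_{\mathbb S^2}|\nabla\phi|^2.$$
We restrict these functions to $U=M^+$ and extend them evenly to $M$. The last inequality shows that this operation is injective on $F_j$. With the conformal invariance of the Dirichlet integral and Lemma \ref{l-sweep}, it also shows that $Q(e^w\phi)<0$. Thus $Q$ is negative definite on a space of dimension $k+1$, a contradiction.\hfill$q.e.d$

\section{Stability}\label{s-stable}

\begin{theorem}\label{t-stable}
Let $M$ be a stable rotating drop. Then:
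\begin{enumerate}
\item $aI<A/4<bV$. In particular, $H>0$ and the kinetic energy is less than one quarter of the surface energy.
\item $\int_MH^2+aV\leq10\pi$ and $g\leq5$. If $M$ is stable at fixed angular velocity, then $\int_MH^2+aV\leq8\pi$ and $g\leq3$.
\item $A^3<640\pi V^2$, and the length of $\partial\Omega$ satisfies $|\partial\Omega|^2<5\pi A$.
\item $|\ell|<9\sqrt{\tau\rho}\;V^{7/6}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We rotate the coordinates about the axis so that $\int_Wx_1x_2=0$. Consider the normal component of a shear, $u=x_1N_2+x_2N_1$. The divergence theorem and (\ref{virial}) show that $u$ satisfies (\ref{constraints}), and that $\int_Mr^2u=4\int_Wx_1x_2=0$. Hence $Q(u)\geq0$.

Since $u=2x_1N_2-\psi=2x_2N_1+\psi$ and $L\psi=0$, we have $Q(u)=2Q(x_1N_2)+2Q(x_2N_1)$. Integration by parts and (\ref{jacobi}) give
$$Q(x_1N_2)=\int_MN_2^2|\nabla x_1|^2-x_1^2N_2\,LN_2=\int_MN_2^2(1-N_1^2)-2a\int_Wx_1^2,$$
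and likewise with the indices exchanged. Therefore, by (\ref{virial}),
$$0\leq Q(u)=2\int_M|N'|^2-4aI-4\int_MN_1^2N_2^2=2(bV-aI)-4\int_MN_1^2N_2^2.$$
The last integral is positive because the Gauss map is onto. Thus $aI<bV$, and the assertion follows from $2A=5aI+3bV$.

2. We apply Theorem \ref{t-index} with $k\leq4$, or with $k\leq3$ in the second case. Inequality (\ref{ind1}) gives the bounds $10\pi$ and $8\pi$. If $g\geq1$, then $\int_MH^2\geq2\pi^2$ by the theorem of Marques and Neves \cite{mn}, and (\ref{ind2}) gives $g<2k+1-\pi$. Hence $g\leq2k-3$.

3. By the first item, $H\geq b/2>A/(8V)$. So $A^3/(64V^2)<\int_MH^2<10\pi$, which is the bound for the area. From (\ref{virial}) we obtain $\int_MN_3^2=(A+2aI)/3<A/2$. We integrate $\Delta x_3=-2HN_3$ over $M^+$ and use that $M^+$ is orthogonal to the plane $x_3=0$:
$$|\partial\Omega|=\int_MH|N_3|\leq\bigg(\int_MH^2\int_MN_3^2\bigg)^{1/2}<\sqrt{5\pi A}.$$

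4. A closed plane curve lies in a disc whose radius is one quarter of its length. So $\Omega$ lies in a disc of radius $|\partial\Omega|/4$. Among all vertical axes, the one through the centre of mass gives the least moment of inertia. Hence $I\leq V|\partial\Omega|^2/16<5\pi AV/16$, and
$$\ell^2=2\tau\rho\,(aI)\,I<\frac{5\pi}{32}\,\tau\rho A^2V<\frac{5\pi}{32}(640\pi)^{2/3}\tau\rho V^{7/3}<81\,\tau\rho V^{7/3}.$$
\end{proof}

\begin{corollary}\label{c-sym}
Let $M$ be a stable rotating drop that is invariant under a rotation of order $m\geq3$ about the axis. Then $M$ is a strictly convex surface of revolution. In particular, no ring is stable.
\end{corollary}

\begin{proof}
Since $k\leq4<2m-1$, Theorem \ref{t-lobes} shows that $M$ is axisymmetric. By Theorem \ref{t-stable} we have $0<aI<bV$, so $M$ is not a ring, by Theorem \ref{t-ring}. Thus $d=0$ and $b>0$ in (\ref{v}), and $M$ is strictly convex.
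\end{proof}

For slow rotation no hypothesis of symmetry is needed. We use the test function of Barbosa and do Carmo \cite{bc}, corrected by a translation. The bounds of Theorem \ref{t-stable} allow us to control the terms due to the rotation.

\begin{theorem}\label{t-slow}
There is an absolute constant $\epsilon>0$ such that every stable rotating drop with $aV<\epsilon$ is a strictly convex surface of revolution.
\end{theorem}

\begin{proof}
Consider a sequence of stable drops with $V=1$ and $a\rightarrow0$. By Corollary \ref{c-sym}, it suffices to show that every such sequence has an axisymmetric term. We omit the index of the sequence.

Theorem \ref{t-stable} and (\ref{virial}) bound $A$, $b$ and $I$ from above. They also bound $\max_Mr$, because the origin belongs to the convex hull of $\Omega$. Moreover, $\int_W1/r=\int_MN_r\leq A$, so H\"older's inequality gives
\begin{equation}\label{lowI}
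I\geq V^3/A^2.
\end{equation}
Define
$$u=1-\alpha h-\langle e,N\rangle,\hspace*{1cm}\alpha=\frac A3,\qquad e=\int_Mx'.$$
By (\ref{virial}), this function satisfies (\ref{constraints}), and $\int_Mr^2u=\int_Mr^2-5\alpha I$ is bounded. The symmetry of $L$, together with (\ref{jacobi}) and (\ref{constraints}), gives
\begin{align*}
Q(u)&=-\int_MLu+\int_Mu\,L\big(\alpha h+\langle e,N\rangle\big)=-\int_MLu+3a\alpha\int_Mr^2u\\
&=-\int_M|\sigma|^2+\alpha bA+O(a).
\end{align*}
By (\ref{virial}), $\alpha=b/2+O(a)$, so $\alpha bA=2\int_MH^2+O(a)$. The second term in (\ref{second}) is $O(a)$, by (\ref{lowI}). Stability then implies
\begin{equation}\label{umbilic}
\int_M\big(|\sigma|^2-2H^2\big)\longrightarrow0.
\end{equation}

We claim that $|\sigma|$ is uniformly bounded. If not, we dilate the surfaces about points where $|\sigma|$ is largest, so that its maximum becomes one. The dilated mean curvature functions tend to zero smoothly. By elliptic estimates, a subsequence converges smoothly near these points to a minimal disc with $|\sigma|=1$ at its centre. This contradicts (\ref{umbilic}), which is invariant under dilations.

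The surfaces are connected and have bounded area and curvature. By elliptic estimates, a subsequence converges smoothly to an immersed closed surface. The limit is umbilical by (\ref{umbilic}), so it is a round sphere covered once. The Jacobi operator of a sphere has index one and nullity three. Hence, far along the subsequence, the index plus the nullity of $L$ is at most four.

On the other hand, (\ref{jacobi}) and (\ref{virial}) show that $h,N_1,N_2$ are mutually orthogonal for $Q$, with
$$Q(h)=-15aI-3bV<0,\hspace*{1cm}Q(N_1)=Q(N_2)=-2aV<0.$$
So the index is at least three, and the kernel of $L$ is spanned by $N_3$. The function $\psi$ belongs to this kernel and is even, while $N_3$ is odd. Thus $\psi=0$ and $M$ is axisymmetric.
\end{proof}

\begin{remark}
By (\ref{lowI}) and the bound for the area, the same conclusion holds if $\ell^2/(\tau\rho V^{7/3})$ is small. Thus the angular momentum of a stable non-axisymmetric drop lies between two positive universal multiples of $\sqrt{\tau\rho}\,V^{7/6}$. Conversely, the slowly rotating convex drops of revolution are stable \cite{amw}.
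\end{remark}

The following questions remain open.
\begin{enumerate}
\item Does every stable rotating drop have genus zero? By the results above, a counterexample would have genus between one and five, $aV\geq\epsilon$, and no rotational symmetry of order three or more about the axis.
\item Is the supremum of $aV$ over all rotating drops attained by a surface of revolution?
\item Can one prove that the two-lobed drops of \cite{bs} are stable near their point of bifurcation, and that they are the only stable drops without axial symmetry?
\end{enumerate}

\end{document}
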